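# A Phase Description of Networks of Chaotic Oscillators with Size-Independent Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase models are often fitted to rhythms that may be chaotic. A recent averaging theory supports this practice for two chaotic oscillators near 1:1 locking, but it gives no error estimate and leaves networks open. We prove a phase description for weakly coupled networks of hyperbolic chaotic oscillators with nearly constant return times, for any graph and any frequency ratios. The mean phase velocity obeys a closed drift–diffusion relation through second order, with an error uniform in time and in the number of oscillators. All coefficients are averages over the uncoupled attractors. The leading interaction is pairwise, and the first three-body terms are given explicitly. As a consequence, the phases follow a noisy Kuramoto-type model whose noise is generated by the chaos itself.

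---

Interacting rhythms in biology and engineering are usually analyzed with the model

$$
\dot\phi_a=\omega_a+\varepsilon\sum_b K_{ab}\Gamma_{ab}(\phi_b-\phi_a)+\text{noise}. \tag{1}
$$

For weakly coupled limit cycles, its deterministic part follows from phase reduction [1], and the functions $\Gamma_{ab}$ can be estimated from recordings [2].

Chaotic oscillators also lock their phases, in pairs [3] and in populations [4]. When does Eq. (1) describe them? Josić and Mar [5] treated periodic forcing at small phase diffusion. Tönjes and Kori [6] obtained a phase response along a shadowing orbit, noting that this orbit need not be typical. Imai, Suetani, and Aoyagi [7] averaged a forced oscillator over an invariant measure on a cross section.

The closest work is by Furukawa, Imai, and Aoyagi [8], who extended this averaging to two mutually coupled oscillators near 1:1 locking. Their equation agrees well with simulations. However, its derivation is formal, it contains no phase diffusion, and its invariant measures must be recomputed for each phase difference and coupling strength. They leave open how a third oscillator modifies the interaction of a pair.

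Existing rigorous results cover other settings. Averaging theorems for fast chaotic motion [9] concern a fixed number of variables. Size-independent results for coupled maps [10] concern units with no neutral direction, whereas a network of $N$ oscillators has $N$ of them.

In this Letter, we prove a phase description for networks of any size, and we answer the question of Ref. [8] for hyperbolic oscillators.

We consider

$$
\dot X_a=F_a(X_a)+\varepsilon\sum_{b\ne a}K_{ab}P_{ab}(X_a,X_b),\qquad X_a\in\mathbb R^d,\quad a=1,\dots,N. \tag{2}
$$

Each oscillator has a smooth phase $\phi_a(X_a)\in\mathbb T=\mathbb R/2\pi\mathbb Z$ that increases along its uncoupled orbits. The level sets are cross sections and need not be isochrons. We write

$$
F_a=(\omega_a+\delta h_a)\,G_a,\qquad G_a\cdot\nabla\phi_a=1, \tag{3}
$$

so that $\delta$ measures the variability of the return time. We make three assumptions.

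* **(A1)** The pairs $(G_a,\phi_a)$ are smooth and come from a fixed finite list. Each return map has a topologically mixing, uniformly hyperbolic attractor.
* **(A2)** The $\omega_a$ lie in a fixed compact subset of $(0,\infty)$. The $h_a$ and $P_{ab}$ are smooth, with bounds independent of $a,b,N$. Every row and column of $(|K_{ab}|)$ has sum at most $1$.
* **(A3)** The initial state has a $C^1$ density $\rho_0$, compactly supported inside a product of small trapping neighborhoods $\mathcal U_a$. For each $a$, $\int|\partial\rho_0/\partial X_a|\le M$.

The initial state is the only source of randomness, and $\mathbb E$ denotes the average over it.

Let $\mu_{a,\theta}$ be the natural (SRB) measure of the return map on the section $\phi_a=\theta$, and let $\mu_a$ be its uniform average over $\theta$. For $\theta\in\mathbb T^N$, define

$$
\langle A\rangle_\theta=\int A\,\prod_a d\mu_{a,\theta_a},\qquad \tilde A=A-\langle A\rangle_{\phi}.
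$$

We normalize the phases so that $\langle h_a\rangle_\theta=0$ for all $\theta$. For a given oscillator this is achieved by reparametrizing $\phi_a$, as in Ref. [2].

Let $\Phi^t$ be the *reference flow* $\dot X_a=\omega_aG_a$, and let $W$ be the rest of the vector field in Eq. (2). Then

$$
\dot\phi_a=\omega_a+f_a,\qquad f_a=\delta h_a+\varepsilon\sum_bK_{ab}\,p_{ab},\qquad p_{ab}=\nabla\phi_a\cdot P_{ab}.
$$

The coefficients of the phase description are

$$
H_{ab}(\theta_a,\theta_b)=\langle p_{ab}\rangle_\theta,\qquad
\mathcal R[A;V](\theta)=\int_0^\infty\big\langle V\cdot\nabla(\tilde A\circ\Phi^r)\big\rangle_{\theta-\omega r}\,dr, \tag{4}
$$

$$
v_a=\omega_a+\varepsilon\sum_bK_{ab}H_{ab}+\mathcal R[f_a;W],\qquad
\mathcal D_{ab}(\theta)=\int_0^\infty\big\langle f_b\,(\tilde f_a\circ\Phi^r)\big\rangle_{\theta-\omega r}\,dr. \tag{5}
$$

We show that these integrals converge exponentially. Here $\mathcal R$ is Ruelle's response integral [11], resolved by phase. Expressions of this type arise formally in weak-coupling expansions [12]. Our contribution is to prove that they close the phase dynamics, uniformly in $N$.

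Put $\eta=\varepsilon+\delta$ and $\ell=\ln(1/\eta)$. For a function $g$ on $\mathbb T^N$, let

$$
\|g\|_{(q)}=\sum_{j=0}^q\ \sum_{a_1,\dots,a_j}\sup|\partial_{a_1}\cdots\partial_{a_j}g|.
$$

This norm is independent of $N$ for functions of a few phases. It also stays bounded for the squared order parameter $|N^{-1}\sum_ae^{i\theta_a}|^2$.

**Theorem 1.** *There are $\eta_0,\nu,C>0$, independent of $N$ and $K$, such that for $\eta\le\eta_0$, all $t\ge C\ell$, all $a$, and all smooth $g$,*

$$
\Big|\,\mathbb E\big[g\,\dot\phi_a\big]-\mathbb E\Big[g\,v_a+\sum_b\mathcal D_{ab}\,\partial_bg\Big]\Big|\le C\|g\|_{(2)}\big(\delta^3\ell^2+\varepsilon\eta^{1+\nu}\big). \tag{6}
$$

*All functions are evaluated at $\phi(t)$.*

Since $\mathcal R$ is bilinear, the drift splits as

$$
\begin{aligned}
v_a={}&\omega_a+\varepsilon\sum_bK_{ab}H_{ab}+\delta^2\,\mathcal R[h_a;h_aG_a]\\
&+\varepsilon\delta\sum_bK_{ab}\Big(\mathcal R[h_a;P_{ab}]+\mathcal R[p_{ab};h_aG_a+h_bG_b]\Big)\\
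&+\varepsilon^2\sum_{b,c}K_{ab}\Big(K_{ac}\,\mathcal R[p_{ab};P_{ac}]+K_{bc}\,\mathcal R[p_{ab};P_{bc}]\Big).
\end{aligned} \tag{7}
$$

The first two lines involve at most two phases per term. The term $\mathcal R[h_a;P_{ab}]$ is the frequency shift caused by deformation of the invariant measure. It is the counterpart of the phase-dependent frequency in Ref. [8].

The last line describes the network effect. Oscillator $c$ deforms the measure of $a$ or of $b$, and thereby changes the action of $b$ on $a$. This is the chaotic analogue of the three-body terms known for limit cycles [13]. When $\delta$ and $\varepsilon$ are comparable, the error in Eq. (6) is of higher order than every line of Eq. (7).

Theorem 1 also identifies what a regression of $\dot\phi_a$ on the phases measures. If $\varrho$ is the density of the phases, Eq. (6) is the weak form of

$$
\mathbb E[\dot\phi_a\mid\phi]\simeq v_a-\varrho^{-1}\sum_b\partial_b(\mathcal D_{ab}\,\varrho).
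$$

The last term is the osmotic velocity familiar from noisy oscillators [14]. It can be as large as the coupling when $\delta^2\sim\varepsilon$.

Next we compare the network with the stochastic phase model

$$
d\vartheta_a=\Big[\bar\omega_a+\varepsilon\sum_bK_{ab}H_{ab}(\vartheta_a,\vartheta_b)\Big]dt+\sqrt{2D_a}\,dB_a,\qquad\vartheta(0)=\phi(0). \tag{8}
$$

The $B_a$ are independent Brownian motions, and

$$
\bar\omega_a=\omega_a-\frac{\delta^2\mu_a(h_a^2)}{\omega_a},\qquad D_a=\delta^2\int_0^\infty\mu_a\big(h_a\,(h_a\circ\Phi^r)\big)\,dr .
$$

The constant $D_a$ is half an asymptotic variance, so it is nonnegative.

**Theorem 2.** *Let $\eta\le\eta_0$.*

*(i) For $0\le t_1\le\dots\le t_m\le t$, with constants independent of $N$ and $K$,*

$$
\Big|\,\mathbb E\prod_ig_i(\phi(t_i))-\mathbb E\prod_ig_i(\vartheta(t_i))\Big|\le C_m\,e^{C\varepsilon t}\big[\eta\ell+t(\varepsilon\eta+\delta^3\ell^2)\big]\prod_i\|g_i\|_{(4)}. \tag{9}
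$$

*(ii) If $|\omega_a-n_a\omega_0|\le M\varepsilon$ for integers $n_a$ and a fixed $\omega_0>0$, the same bound holds with $H_{ab}$ replaced by*

$$
\Gamma_{ab}=\frac1{2\pi}\int_0^{2\pi}H_{ab}(\theta_a+n_as,\ \theta_b+n_bs)\,ds. \tag{10}
$$

*(iii) Suppose also that $N$ is fixed, $\delta^2\le M\varepsilon$, and all $D_a\ge\varepsilon/M$. In either case, the error for $m=1$ is at most $C_N\eta\ell^2\|g_1\|_{(4)}$ at all times. The long-time mean frequencies of the network and the model differ by at most $C_N\varepsilon\eta\ell^2$.*

For $\delta^2\lesssim\varepsilon$, the error in Eq. (9) is $O(\eta\ell^2)$ on the whole synchronization time scale $t\lesssim1/\varepsilon$, however large the network is. When all $n_a=1$, $\Gamma_{ab}$ depends only on the phase difference, and we obtain Eq. (1) with its noise derived from the dynamics. For $N=2$, $K_{12}=K_{21}=1$, and $\psi=\vartheta_1-\vartheta_2$, it reads

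$$
d\psi=\big\{\bar\omega_1-\bar\omega_2+\varepsilon[\Gamma_{12}(-\psi)-\Gamma_{21}(\psi)]\big\}dt+\sqrt{2(D_1+D_2)}\,dB. \tag{11}
$$

As an example, take suspended Smale–Williams solenoids with $\omega_a=1$. The angle $y_a$ of the solenoid is constant during a cycle and doubles at $\phi_a=0$. It is uniformly distributed under $\mu_{a,\theta}$. Let $\chi$ be a smooth bump in $(0,2\pi)$ with unit integral, let $k_1,k_2$ be periodic functions, and set

$$
h_a=\chi(\phi_a)\cos y_a,\qquad P_{ab}=\chi(\phi_a)\big[k_1(\phi_b-\phi_a)\cos y_a\,\partial_{\phi_a}+k_2(\phi_b-\phi_a)\sin2y_a\,\partial_{y_a}\big].
$$

Then $H_{ab}=0$ and $D_a=\delta^2/8\pi$. After $j$ doublings, the average $\langle\sin2y\;\partial_y\cos2^jy\rangle$ equals $-1$ for $j=1$ and vanishes otherwise. The part of $v_a$ that depends on $k_2$ is therefore

$$
-\varepsilon\,\chi(\theta_a)\Big[\delta+\varepsilon\sum_bK_{ab}k_1(\theta_b-\theta_a)\Big]\sum_cK_{ac}k_2(\theta_c-\theta_a). \tag{12}
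$$

Thus a force acting only along the chaotic direction produces both a pair interaction and a three-body interaction. Neither is canceled by averaging over a cycle.

We close with the limits of these results. Uniform hyperbolicity is used throughout. It has physical realizations [15], but it is not known for the Lorenz, Rössler, and Sprott examples of Ref. [8], which our theorems do not cover. The theorems are asymptotic in $\varepsilon$ and $\delta$ at fixed orbit geometry, and we do not evaluate the constants or optimize $\nu$. Theorem 1 is uniform in both time and size, whereas the all-time statement in Theorem 2(iii) depends on $N$. We report no simulations.

---

## Supplemental Material

### Notation and Properties of the Uncoupled Oscillators

The constants $C,\gamma>0$ may change from line to line and never depend on $N$. The indices $\alpha,\beta$ label the $Nd$ coordinates. For a function $A$ of the state, $|A|_q$ is the largest supremum of any partial derivative of order at most $q$. We extend this norm, and the norms $\|\cdot\|_{n,q}$ below, to vectors and matrices by

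$$
|Z|=\sum_\alpha|Z_\alpha|,\qquad |J|=\max_\beta\sum_\alpha|J_{\alpha\beta}|.
$$

A function is *local* if it depends on at most four oscillators. We fix $\Lambda>0$ such that $|A\circ\Phi^r|_q\le Ce^{\Lambda r}|A|_q$ for $q=1,2$.

Write $G_aA$ for the derivative of $A$ along $G_a$. The flow of $G_a$ transports the measures $\mu_{a,\theta}$, so

$$
\langle A\circ\Phi^r\rangle_\theta=\langle A\rangle_{\theta+\omega r},\qquad\partial_a\langle A\rangle=\langle G_aA\rangle,\qquad G_a(A\circ\Phi^r)=(G_aA)\circ\Phi^r. \tag{S1}
$$

We use one published statistical result [16]. Let a smooth diffeomorphism $S$ have a mixing hyperbolic attractor with SRB measure $\mu$. For $\rho$ supported in a trapping neighborhood,

$$
\Big|\int\rho\,(A\circ S^n)\,dx-\mu(A)\int\rho\,dx\Big|\le Ce^{-\gamma n}\|\rho\|_{C^1}\|A\|_{C^1}.
$$

Apply this on each cross section, and then to one oscillator after another. For local $A$, integrating over the oscillators on which it depends, we get

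$$
\Big|\int\rho\,(\tilde A\circ\Phi^r)\,dX\Big|\le Ce^{-\gamma r}|\rho|_1|A|_1. \tag{S2}
$$

On the product of the attractors, let $\pi^u,\pi^s,\pi^c$ be the block-diagonal projectors onto the unstable, stable, and flow directions. The blocks of $\pi^c$ are $G_a\otimes\nabla\phi_a$. Choose $C_0\ge1$ to bound the projectors and $D\Phi^t(1-\pi^u)$ for all $t\ge0$, and put $\lambda=1/(10C_0^2)$. By hyperbolicity there is $t_*$ such that, for $t\ge t_*$,

$$
|D\Phi^t\,\pi^s|_0\le\lambda,\qquad|(D\Phi^t)^{-1}(\pi^u\circ\Phi^t)|_0\le\lambda,\qquad(\pi^u\circ\Phi^t)\,D\Phi^t=D\Phi^t\,\pi^u .
$$

The projectors are continuous. Given $\zeta>0$, we can therefore replace $\pi^u,\pi^s$ by smooth complementary projectors on small trapping neighborhoods $\mathcal V_a$, keeping $\pi^c$ unchanged. All these bounds and relations then hold up to an error $\zeta$ for $t\in[t_*,2t_*]$. We take $\mathcal U_a$ compactly inside $\mathcal V_a$, with $G_a$ pointing strictly inward on its boundary. For small $\eta$, the network leaves $\prod_a\mathcal U_a$ forward invariant.

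A *chain* is a sequence $x_0=X(0)$, $x_{n+1}=S_n(x_n)$, in which each step has a duration in $[t_*,2t_*]$. It follows the network for some number of steps and the reference flow afterward. One reference step may be preceded by a translation $\xi$ with $\max_\alpha|\xi_\alpha|\le\xi_0$.

Let $J_n=DS_n$, and let $\hat J_n$ be the Jacobian of the reference flow over the same duration. The row and column sums in (A2) give $|W_\alpha|_0\le C\eta$ and $|DW|_q\le C\eta$. The chain rule gives $|A\circ S|_q\le C|A|_q(1+|DS|_{q-1})^q$. Grönwall's inequality for the variational equation, applied inductively in $q$, then yields

$$
|J_n|_2\le C,\qquad|J_n-\hat J_n|_0\le C(\eta+\xi_0). \tag{S3}
$$

Also, each coordinate of $S_n$ is within $C(\eta+\xi_0)$ of the reference step. The same bounds hold for shorter durations.

### Integration by Parts along the Unstable Directions

Random variables are smooth functions of $x_0\in\prod_a\mathcal U_a$. We construct first-order differential operators $\nabla^n_\alpha$ on this set, depending only on the first $n$ steps. They move $x_n$ along approximately unstable directions. For a small $\kappa>0$ and $q=1,2$, define

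$$
\|Y\|_{n,q}=\sum_{j=0}^q\frac{\kappa^j}{j!}\max_{\alpha_1,\dots,\alpha_j}\sup|\nabla^n_{\alpha_1}\cdots\nabla^n_{\alpha_j}Y| .
$$

By the Leibniz rule, these norms are submultiplicative for scalars, vectors, and matrices, with no factor of $N$.

**Lemma 1.** *For suitable $\zeta,\kappa,\xi_0,\eta_0$, every chain admits operators $\nabla^n_\alpha$ with the following properties.*

*(a) The matrix $(L_n)_{\alpha\beta}=\nabla^n_\beta x_{n,\alpha}$ satisfies $\pi^u(x_n)L_n=\pi^u(x_n)$ and $\|L_n\|_{n,2}\le C_0+2$.*

*(b) $\|Y\|_{n+1,q}\le\|Y\|_{n,q}$.*

*(c) $\mathbb E[\nabla^n_\alpha Y]=\mathbb E[Y(\sigma^n_\alpha+\tau^n_\alpha)]$, where $\|\sigma^n_\alpha\|_{n,1}\le C$ and $\mathbb E|\tau^n_\alpha|\le CM2^{-n}$. The constant $C$ does not depend on $M$.*

*Proof.* Whenever (a) holds at step $n$, the chain rule gives

$$
\|A(x_n)\|_{n,q}\le|A|_0+C\kappa|A|_q. \tag{S4}
$$

We write $o(1)$ for a quantity whose norm $\|\cdot\|=\|\cdot\|_{n,2}$ is at most $C\zeta+C_\zeta(\kappa+\eta+\xi_0)$. It is made small by choosing $\zeta$ first and then $\kappa,\xi_0,\eta_0$.

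Start with $\nabla^0_\beta=\sum_\alpha\pi^u_{\alpha\beta}(x_0)\partial_\alpha$, so that $L_0=\pi^u(x_0)$. At step $n$, put $\pi=\pi^u(x_n)$ and $\pi'=\pi^u(x_{n+1})$, and drop the index $n$. Assume (a), together with $\|\Theta\|\le1$ for $\Theta=L-\pi$. Both hold at $n=0$.

Equations (S3) and (S4) give $J=\hat J+o(1)$ and $\pi'\hat J=\hat J\pi+o(1)$. Set $I=\pi\hat J^{-1}\pi'$. Then $\|I\|\le C_0\lambda+o(1)$. Since $\pi L=\pi$,

$$
R:=\pi'-\pi'JLI=\pi'-\hat J\pi\hat J^{-1}\pi'+o(1)=o(1).
$$

Define

$$
Q=I(1-R)^{-1},\qquad\nabla^{n+1}_\beta=\sum_\alpha Q_{\alpha\beta}\nabla^n_\alpha .
$$

Then $\|Q\|\le C_0\lambda+o(1)\le\frac12$ and $L_{n+1}=JLQ$. Because $R=\pi'R\pi'$, we have $\pi'L_{n+1}=(\pi'-R)(1-R)^{-1}=\pi'$.

To prove (b), let $y_j$ and $y_j'$ be the largest $j$th derivatives of $Y$ at steps $n$ and $n+1$. The bound on $Q$ gives $y_1'\le y_1/2$ and $y_2'\le y_2/4+y_1/(4\kappa)$. These inequalities imply (b).

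Next,

$$
\Theta_{n+1}=(1-\pi')JLQ=\hat J(1-\pi)\Theta Q+o(1)
$$

has norm at most $C_0^2\lambda+o(1)\le1$. Hence $\|L_{n+1}\|\le C_0+2$. By (b), both bounds also hold in the norm of step $n+1$. This closes the induction and proves (a).

For (c), ordinary integration by parts at $n=0$ gives $\sigma^0=0$ and $\mathbb E|\tau^0_\alpha|\le CM$, taking $M\ge1$. Applying (c) at step $n$ to $Q_{\alpha\beta}Y$ gives

$$
\sigma^{n+1}_\beta=\sum_\alpha\big(\sigma^n_\alpha Q_{\alpha\beta}-\nabla^n_\alpha Q_{\alpha\beta}\big),\qquad\tau^{n+1}_\beta=\sum_\alpha\tau^n_\alpha Q_{\alpha\beta}.
$$

Only column sums of $Q$ occur. Thus

$$
\max_\beta\|\sigma^{n+1}_\beta\|_{n+1,1}\le\tfrac12\max_\alpha\|\sigma^n_\alpha\|_{n,1}+1/\kappa,
$$

and the bound on $\tau$ is halved at each step. ∎

The parameters $\zeta,\kappa,\xi_0$ are now fixed.

### Response and Mixing in the Network

The next proof splits a perturbation and integrates its unstable part by parts. This idea is due to Ruelle [11], and recursive versions appear in Ref. [17]. Lemma 1 makes it independent of the dimension.

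**Lemma 2.** *Take a chain with no translation in its first $n$ steps, and suppose $M2^{-n}\le1$. Let $Z$ be a random vector, $w$ a random scalar, and $A,A_1,A_2$ local functions. For all $r,r'\ge0$ and all admissible $\xi$,*

$$
\big|\mathbb E[Z\cdot\nabla(A\circ\Phi^r)(x_n+\xi)]\big|\le C|A|_1\|Z\|_{n,1}, \tag{S5}
$$

$$
\big|\mathbb E\big[Z\cdot\nabla\big((A_1\circ\Phi^r)(A_2\circ\Phi^{r+r'})\big)(x_n)\big]\big|\le C|A_1|_1|A_2|_1\|Z\|_{n,1}, \tag{S6}
$$

$$
\big|\mathbb E[w\,\tilde A(\Phi^rx_n)]\big|\le Ce^{-\gamma r}|A|_1\|w\|_{n,1}, \tag{S7}
$$

$$
\big|\mathbb E[Z\cdot\nabla(\tilde A\circ\Phi^r)(x_n)]\big|\le C(e^{-\gamma r}+M2^{-n})|A|_2\|Z\|_{n,2}. \tag{S8}
$$

*The constants do not depend on $M$.*

*Proof of (S5).* For $r<t_*$ the bound is immediate. Otherwise, continue the chain with reference steps of length $t_*$, the first preceded by $\xi$. Put $r_m=r-(m-n)t_*$, and let $k$ be the last index with $r_k\ge0$. The random variable $Y=A(\Phi^r(x_n+\xi))$ equals $A(\Phi^{r_m}x_m)$ for $n<m\le k$.

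Set $Z_{n+1}=J_nZ$. Since $\pi^u(1-L_m)=0$, we can split

$$
Z_m=L_mZ_m+\sum_ae_{m,a}G_a+\pi^s(1-L_m)Z_m .
$$

We propagate only the last part, setting $Z_{m+1}=J_m\pi^s(1-L_m)Z_m$. The matrix in this recursion has norm at most $(\lambda+o(1))(C_0+3)\le\frac12$. Therefore

$$
\|Z_m\|_{m,q}+\sum_a\|e_{m,a}\|_{m,q}\le C\,2^{n-m}\|Z\|_{n,q}. \tag{S9}
$$

Using (S1), the derivative in (S5) is exactly

$$
\sum_{n<m<k}\Big[\sum_\alpha Z_{m,\alpha}\nabla^m_\alpha Y+\sum_ae_{m,a}(G_aA)(\Phi^{r_m}x_m)\Big]+Z_k\cdot\nabla(A\circ\Phi^{r_k})(x_k). \tag{S10}
$$

By Lemma 1(c),

$$
\mathbb E\sum_\alpha Z_{m,\alpha}\nabla_\alpha^mY=\mathbb E[Ys_m]+O\big(M2^{-m}|A|_0\|Z_m\|_{m,1}\big), \tag{S11}
$$

where $s_m=\sum_\alpha(Z_{m,\alpha}\sigma^m_\alpha-\nabla^m_\alpha Z_{m,\alpha})$. This variable satisfies $\sup|s_m|\le C\|Z_m\|_{m,1}$ and $\|s_m\|_{m,1}\le C\|Z_m\|_{m,2}$. Summing the geometric series (S9) proves (S5).

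*Proof of (S6).* Apply the same splitting to the product, up to the same index $k$, with $k=n$ and $Z_k=Z$ if $r<t_*$. The sum in (S10) is bounded as before. In the last term, the derivative of the first factor is bounded because $r_k<t_*$. The derivative of the second factor is covered by (S5) at step $k$, with the vector $A_1(\Phi^{r_k}x_k)Z_k$.

*Proof of (S7).* Let $\xi$ act only on the oscillators of $A$, with components at most $\Delta\le\xi_0$. By (S5) with $Z=w\xi$, replacing $x_n$ by $x_n+\xi$ changes the expectation by at most $C\Delta|A|_1\|w\|_{n,1}$.

Now average over $\xi$ with a smooth kernel of width $\Delta$. The result has the form $\int\rho\,(\tilde A\circ\Phi^r)\,dX$ in at most $4d$ variables, with $|\rho|_1\le C\Delta^{-4d-1}\sup|w|$. Apply (S2) and choose $\Delta=\xi_0e^{-\gamma r/(4d+2)}$. This gives (S7) with a smaller $\gamma$.

*Proof of (S8).* Use (S10) and (S11) for $\tilde A$, with $\xi=0$. By (S1), $G_a\tilde A=\widetilde{G_aA}$. So (S7) applies at step $m$ with the weights $s_m$ and $e_{m,a}$. The total is at most

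$$
C|A|_2\|Z\|_{n,2}\Big(\sum_{n<m<k}2^{n-m}e^{-\gamma r_m}+2^{n-k}+M2^{-n}\Big),
$$

which gives (S8) with a smaller $\gamma$. ∎

We can now show that Eqs. (4) and (5) converge. Let $A$, $A_1$, and the vector field $V$ each involve at most two oscillators. Apply (S7) and (S8) to chains of reference steps, with $w=A_1(x_n)$ and $Z=V(x_n)$. Let the total duration $t$ tend to infinity along a sequence with $\omega t\to0$ in $\mathbb T^N$.

Then $M2^{-n}\to0$, and by (S2) the expectations converge to $\rho_0$-averages of the corresponding brackets $\langle\cdot\rangle_\phi$. Since $\rho_0$ may be concentrated near any phase vector, we obtain for every $\theta$

$$
|\langle A_1\,(\tilde A\circ\Phi^r)\rangle_\theta|\le Ce^{-\gamma r}|A_1|_1|A|_1,\qquad|\langle V\cdot\nabla(\tilde A\circ\Phi^r)\rangle_\theta|\le Ce^{-\gamma r}|V|_2|A|_2. \tag{S12}
$$

### Averaging over the Invariant Measures: Proof of Theorem 1

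Write $\mathbb E[\cdot]_s$ for an expectation at the network state $X(s)$, and put $g_r(\theta)=g(\theta+\omega r)$. Differentiating $g_{t-s}(\phi(s))\,\tilde Y(\Phi^{t-s}X(s))$ in $s$ gives the exact identity

$$
\mathbb E[g\tilde Y]_t=\mathbb E[g_T\,(\tilde Y\circ\Phi^T)]_{t-T}+\int_0^T\mathbb E\Big[\sum_b(\partial_bg_r)\,f_b\,(\tilde Y\circ\Phi^r)+g_r\,W\cdot\nabla(\tilde Y\circ\Phi^r)\Big]_{t-r}dr. \tag{S13}
$$

Every time $s\ge C\ell$ is the endpoint of a chain of network steps with $M2^{-n}\le\eta^2$. Lemma 2 is therefore available at all such times.

**Lemma 3.** *Let $Y=A_1\,(A_2\circ\Phi^{r'})$ be local, with $|A_1|_1,|A_2|_1\le1$. If $r,r'\le C_1\ell$ and $t\ge C\ell$, with $C$ depending on $C_1$, then*

$$
\big|\mathbb E[g_rY]_{t-r}-\mathbb E[g\,\langle Y\rangle_{\phi-\omega r}]_t\big|\le C\eta\ell\,\|g\|_{(1)}. \tag{S14}
$$

*Proof.* Normalize $\|g\|_{(1)}=1$. We first bound $\mathbb E[g\tilde Y]$ using (S13). We have $|Y|_1\le C\eta^{-\Lambda C_1}$. By (S7), the first term of (S13) is $O(\eta)$ when $T$ is a large enough multiple of $\ell$.

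The first part of the integrand is $O(\eta)$ because $|f_b|\le C\eta$. In the second part, only the components of $W$ on the oscillators of $Y$ contribute, and they form a vector of norm $O(\eta)$. Write

$$
\tilde Y\circ\Phi^r=Y\circ\Phi^r-\langle Y\rangle_{\phi+\omega r}.
$$

The first piece contributes $O(\eta)$ by (S6). So does the second, because $|\partial_a\langle Y\rangle|=|\langle G_aY\rangle|\le C$ by (S1). Hence $\mathbb E[g\tilde Y]=O(\eta\ell)$.

Apply this bound to $g_r$ at time $t-r$. Then replace $\phi(t-r)$ by $\phi(t)-\omega r$ in $g_r\langle Y\rangle$. Each phase moves by at most $C\eta r$, so this costs $O(\eta\ell)$. ∎

To prove Theorem 1, normalize $\|g\|_{(2)}=1$ and write $\dot\phi_a=\omega_a+\langle f_a\rangle_\phi+\tilde f_a$. The first two terms give the first two terms of $v_a$ in Eq. (5).

By (A2), each $f_b$ is a linear combination of functions of one or two oscillators, with total weight $O(\eta)$. Apply (S13) to $Y=f_a$ with $T=C_1\ell$. For large $C_1$, the boundary term is $O(\eta^3)$ by (S7). The tails $r>T$ of the integrals in Eq. (5) are $O(\eta^3)$ by (S12). The integrand contains three kinds of terms.

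1. **The terms $(\partial_bg_r)f_b(\tilde f_a\circ\Phi^r)$.** These are combinations of the products in Lemma 3, with total weight $O(\eta^2)$. Also $\sum_b\|\partial_bg\|_{(1)}\le1$. After integration over $r$, they give $\mathbb E[\sum_b\mathcal D_{ab}\partial_bg]_t+O(\eta^3\ell^2)$.

2. **The $\delta$ part of $W$.** By (S1), it gives $\delta g_r\sum_ch_c\,(G_c\tilde f_a)\circ\Phi^r$. This is again a combination of such products with total weight $O(\eta^2)$. It yields the corresponding part of $\mathbb E[g\,\mathcal R[f_a;W]]_t$, with error $O(\eta^3\ell^2)$.

3. **The $\varepsilon$ part of $W$.** It gives terms $g_rV\cdot\nabla(\tilde A\circ\Phi^r)$ of total weight $O(\varepsilon\eta)$. Here $A$ is $h_a$ or $p_{ab}$, and $V$ is $P_{ac}$ or $P_{bc}$. Put $r_0=\ell/(2\Lambda)$.

   For $r\le r_0$, the local function $V\cdot\nabla(\tilde A\circ\Phi^r)$ has $|\cdot|_1\le C\eta^{-1/2}$. Lemma 3 with $A_2=1$ replaces it by its average, with integrated error $O(\eta^{1/2}\ell^2)$.

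   For $r>r_0$, both the term and its average are $O(e^{-\gamma r}+\eta^2)$, by (S8) and (S12).

   We obtain the remaining part of $\mathbb E[g\,\mathcal R[f_a;W]]_t$, with error $O(\varepsilon\eta^{1+\nu})$ for any $0<\nu<\min\{1/2,\gamma/(2\Lambda)\}$.

Since $\eta^3\ell^2\le C(\delta^3\ell^2+\varepsilon\eta^{1+\nu})$, Eq. (6) follows. ∎

We also need a weighted version. Let $w=\prod_ig_i(\phi(t_i))$, with all $t_i\le t-C\ell$. Each factor is a smooth function of an earlier point of every chain used above. Equations (S3) and (S4) and Lemma 1(b) give $\|w\|_{n,2}\le\prod_iC\|g_i\|_{(2)}$.

The factor $w$ is constant in the differentiation leading to (S13), and it can be absorbed into the weights of Lemma 2. Thus Eq. (6) also holds with $\mathbb E[w\,\cdot\,]$ in place of $\mathbb E$, with the error multiplied by this bound.

### Reduction to the Noisy Phase Model: Proof of Theorem 2

Let $\mathcal L$ be the generator of Eq. (8), and put $u(s)=e^{(t-s)\mathcal L}g$. The drift $b_a=\sum_bK_{ab}H_{ab}$ satisfies $\|b_a\|_{(4)}\le C$, by (S1) and (A2).

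Differentiate the backward equation $\partial_su+\mathcal Lu=0$ up to four times, apply the maximum principle, and sum over all indices. The diffusion coefficients are constant, so only derivatives of $\varepsilon b_a$ produce source terms. Grönwall's inequality gives

$$
\|u(s)\|_{(4)}\le e^{C\varepsilon(t-s)}\|g\|_{(4)}. \tag{S15}
$$

Let $m(s)=\sum_a\|\partial_au(s)\|_{(3)}$. The backward equation also gives

$$
\|(\partial_s+\omega\cdot\partial)u\|_{(2)}\le C\eta\,m(s). \tag{S16}
$$

The error for a single time is

$$
\mathbb Eg(\phi(t))-\mathbb Eg(\vartheta(t))=\int_0^t\mathbb E\Big[\sum_a\dot\phi_a\partial_au-\mathcal Lu\Big]ds .
$$

For $s\le C\ell$, the integrand is $O(\eta\,m(s))$. For later times, we apply Theorem 1 to each $\partial_au$.

Up to $O(\varepsilon\eta)$, the second-order part of $v_a$ is $\delta^2\mathcal R[h_a;h_aG_a]$, a function of $\theta_a$ alone. Its mean over $\theta_a$ is

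$$
\frac{\delta^2}{\omega_a}\int_0^\infty\frac{d}{dr}\mu_a\big(h_a(h_a\circ\Phi^r)\big)\,dr=\bar\omega_a-\omega_a .
$$

Up to $O(\varepsilon\eta)$ in each entry, $\mathcal D_{ab}$ is diagonal, because the measure in $\langle\cdot\rangle$ is a product and $\langle h_b\rangle=0$. Its diagonal entry is a function of $\theta_a$ with mean $D_a$. The integrand is therefore

$$
\delta^2\sum_a\sum_{j=1,2}\mathbb E\big[\Xi_{a,j}(\phi_a)\,\partial_a^ju\big]+O\big((\varepsilon\eta+\delta^3\ell^2)\,m(s)\big), \tag{S17}
$$

where the $\Xi_{a,j}$ are uniformly bounded, continuous, and have zero mean.

Choose periodic functions $\hat\Xi_{a,j}$ with $\omega_a\hat\Xi_{a,j}'=\Xi_{a,j}$. By (S16) and $|f_b|\le C\eta$,

$$
\sum_{a,j}\Xi_{a,j}\,\partial_a^ju=\frac d{ds}\sum_{a,j}\hat\Xi_{a,j}\,\partial_a^ju+O(\eta\,m(s)). \tag{S18}
$$

Integrating over $s$, we find

$$
|\mathbb Eg(\phi(t))-\mathbb Eg(\vartheta(t))|\le C\eta\ell\,\sup_sm(s)+C(\varepsilon\eta+\delta^3\ell^2)\int_0^tm(s)\,ds. \tag{S19}
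$$

With (S15), this proves (i) for a single time.

For several times, repeat the argument on the last interval $[t_{m-1},t_m]$, using the weighted version of Theorem 1. This replaces $g_m(\phi(t_m))$ by $(e^{(t_m-t_{m-1})\mathcal L}g_m)(\phi(t_{m-1}))$. Merge this factor with $g_{m-1}$ and use induction on the number of times.

For (ii), use the generator with $\Gamma_{ab}$. Equation (S17) then gains the terms $\varepsilon K_{ab}\Xi\,\partial_au$, with $\Xi=H_{ab}-\Gamma_{ab}$. The function

$$
\hat\Xi(\theta)=\frac1{2\pi\omega_0}\int_0^{2\pi}s\,\Xi(\theta_a+n_as,\ \theta_b+n_bs)\,ds
$$

satisfies $\omega\cdot\partial\hat\Xi=\Xi+O(\varepsilon)$. The step (S18) applies again. It adds $O(\varepsilon)$ at the endpoints and $O(\varepsilon\eta)$ per unit time, so (S19) is unchanged.

For (iii), pass to the frame rotating with $\bar\omega$ and to the time $\varepsilon t$. The model becomes a uniformly elliptic diffusion on the fixed torus $\mathbb T^N$. Its diffusion matrix is constant, and its drift has bounded spatial derivatives. Its transition density over unit time is therefore bounded below, so the oscillation of $u$ decays exponentially by Doeblin's argument. Parabolic smoothing then gives

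$$
m(s)\le C_Ne^{-\gamma_N\varepsilon(t-s)}\|g\|_{(4)}.
$$

Inserting this in (S19) and using $\delta^2\le M\varepsilon$ gives the bound $C_N\eta\ell^2\|g\|_{(4)}$ for all $t$.

Finally, Theorem 1 with $g=1$ gives

$$
\mathbb E\dot\phi_a=\bar\omega_a+\varepsilon\,\mathbb E\,b_a(\phi)+\delta^2\,\mathbb E\,\Xi_{a,1}(\phi_a)+O(\varepsilon\eta\ell^2).
$$

As in (S18), the long-time average of $\Xi_{a,1}$ is $O(\eta)$. The same holds for $H_{ab}-\Gamma_{ab}$ in case (ii). The all-time bound replaces $\mathbb E\,b_a(\phi)$ by $\mathbb E\,b_a(\vartheta)$ with error $C_N\eta\ell^2$. Hence, for the phases lifted to $\mathbb R$,

$$
\limsup_{t\to\infty}\frac1t\,\big|\mathbb E[\phi_a(t)-\vartheta_a(t)]\big|\le C_N\,\varepsilon\eta\ell^2 .\qquad∎
$$
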